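\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Triangular self-affine tiles that are tame balls]{Tame balls among self-affine tiles generated by triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider self-affine tiles in $\R^{n+m}$ whose matrix consists of two diagonal blocks, of orders $n$ and $m$, coupled by an arbitrary real $n\times m$ matrix. We prove that such a tile is a ball if and only if it is a tame ball, and that this happens exactly when a row-sum inequality and a sign condition hold. The case $m=1$ is a theorem of Deng, Liu and Ngai. The case $(n,m)=(1,2)$ settles a conjecture of theirs in sharp form. When $n,m\ge2$, the sign condition can fail for arbitrarily weak coupling. We also obtain tame balls in every dimension from generic full triangular matrices with small off-diagonal entries and rapidly decreasing diagonal. The main tool is a lemma on tilting the vertical walls of a subgraph.
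\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a real $d\times d$ matrix whose eigenvalues lie outside the closed unit disk, and let $\D\subset\R^d$ be a finite set of \emph{digits}. The only nonempty compact solution of $AT=T+\D$ is
\[
T=T(A,\D)=\Bigl\{\sum\nolimits_{\nu\ge1}A^{-\nu}d_\nu:\ d_\nu\in\D\Bigr\}.
\]
It is a \emph{self-affine tile} when $\#\D=|\det A|$ and its interior $T^\circ$ is nonempty \cite{LW}. By a \emph{ball} we mean a set homeomorphic to the closed unit ball of $\R^d$. A ball is \emph{tame} if some homeomorphism of $\R^d$ carries it onto the unit ball. For a triangular matrix $A$ with integer diagonal, the \emph{box digit set} is $\{i\in\Z^d:0\le i_j<|A_{jj}|\text{ for all }j\}$.

In the plane there are effective criteria for a tile to be a disk \cite{BW,LL,DL}. The corresponding problem for $d\ge3$ goes back to Gelbrich \cite{G}. Kamae, Luo and Tan \cite{KLT} constructed examples of balls in all dimensions. Conner and Thuswaldner \cite{CT} gave criteria that can be checked for individual three-dimensional tiles, and found a tile bounded by a wild sphere. Thuswaldner and Zhang \cite{TZ} proved that a large class of tiles in $\R^3$ with collinear digits are balls. The results closest to ours are the following two theorems of Deng, Liu and Ngai.

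\begin{thm}[Deng--Liu--Ngai \cite{R3}]\label{t:R3}
Let $p,q,r$ be integers with $p,q,|r|\ge2$, let
\begin{equation}\label{e:A3}
A=\begin{pmatrix}p&0&0\\0&q&0\\-t&-s&r\end{pmatrix},
\end{equation}
and let $\D$ be the box digit set. Under the assumption $st\ge0$, the tile $T$ is a ball exactly when $|s+t|<|r(r-1)|$.
\end{thm}

For the second theorem, and for our own, write $d=n+m$ with $n,m\ge1$ and
\begin{equation}\label{e:A}
A=\begin{pmatrix}P&-S\\0&R\end{pmatrix},\quad P=\diag(p_1,\dots,p_n),\quad R=\diag(r_1,\dots,r_m).
\end{equation}
Here $p_j,r_l$ are integers of modulus at least $2$, and $S=(s_{jl})$ is any real $n\times m$ matrix. Put
\[
\mu_{jl}=\frac{|s_{jl}|}{p_j(p_j-\sign r_l)}\ge0 .
\]

\begin{thm}[Deng--Liu--Ngai \cite{Rn,DLN}]\label{t:DLN}
Let $m=1$ in \eqref{e:A}, and let $\D$ be the box digit set. Then $T$ is a tame ball if and only if $T^\circ$ is connected, and this is equivalent to $\max_j\mu_{j1}<1$.
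\end{thm}

Theorem 5.1 of \cite{DLN} extends this to digit sets with shifted layers. That paper ends by asking for a similar extension of Theorem \ref{t:R3}, with no hypothesis on $st$.

\begin{conj}[{\cite[Conjecture 7.1]{DLN}}]\label{c:DLN}
Let $A$ be as in \eqref{e:A3} with $|p|,|q|,|r|\ge2$. Let $\D$ consist of the points $(i,j,k+a_i+b_j)$, where $(i,j,k)$ runs over the box digit set and $a_i,b_j\in\R$. Then $T$ is a tame ball provided that, for all $i,j$,
\[
\Bigl|\frac{a_{|p|-1}-a_\infty+t}{r(r-1)}+\frac{a_i-a_{i+1}}r\Bigr|
+\Bigl|\frac{b_{|q|-1}-b_\infty+s}{r(r-1)}+\frac{b_j-b_{j+1}}r\Bigr|<1 .
\]
\end{conj}

Our aim is to decide, for all $n$ and $m$, when \eqref{e:A} generates a ball. The answer involves the signs of the entries of $S$. A \emph{cycle} of a real matrix $U=(u_{jl})$ consists of distinct rows $j_1,\dots,j_q$ and distinct columns $l_1,\dots,l_q$, where $q\ge2$, such that the \emph{weight}
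\[
(-1)^{q-1}\prod_{i=1}^q u_{j_il_i}u_{j_il_{i+1}}\qquad(l_{q+1}=l_1)
\]
is nonzero. The cycle is \emph{positive} or \emph{negative} according to the sign of its weight. A matrix has no negative cycle exactly when none of its minors has two terms of opposite signs in its expansion. This condition is classical in the theory of sign-nonsingular matrices and P\'olya's permanent problem \cite{BS,M}. Our main result is as follows.

\begin{thm}\label{t:main}
Let $A$ be as in \eqref{e:A} and let $\D$ be the box digit set. Then $T=T(A,\D)$ is a self-affine tile with the following properties.
\begin{enumerate}
\item $T^\circ$ is connected if and only if $\max_{j,l}\mu_{jl}<1$.
\item $T^\circ$ is contractible if and only if $\max_j\sum_l\mu_{jl}<1$.
\item These three statements are equivalent:
\begin{enumerate}
\item $T$ is a ball;
\item $T$ is a tame ball;
\item $\max_j\sum_l\mu_{jl}<1$, every cycle of $S$ is positive, and $p_j$ has constant sign on the rows of each cycle of $S$.
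\end{enumerate}
\end{enumerate}
\end{thm}

We shall prove this for shifted digit sets as well (Theorem \ref{t:gen}). A matrix with one column has no cycles, so $m=1$ gives Theorem \ref{t:DLN} and \cite[Theorem 5.1]{DLN}. The case $(n,m)=(1,2)$ removes the assumption $st\ge0$ from Theorem \ref{t:R3}; the general condition is $|s|+|t|<|r(r-1)|$.

The same case settles Conjecture \ref{c:DLN}. The constants $a_\infty,b_\infty$ are not defined in \cite{DLN}. For $p,q>0$ we read them as $a_0,b_0$, and the conjectured inequality is then both sufficient and necessary. Corollary \ref{c:conj} gives the exact inequality for all signs.

For $m\ge2$, connectedness of the interior no longer characterizes balls. For $n,m\ge2$, even contractibility of the interior does not.

\begin{exam}\label{ex}
Let $n=m=2$, $P=R=2I$ and $\D=\{0,1\}^4$. If $S=\ep\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, then $T$ is a tame ball exactly when $|\ep|<1$. If $S=\ep\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, then $T$ is a ball only for $\ep=0$. In both cases $T^\circ$ is contractible for $|\ep|<1$ and connected for $|\ep|<2$.
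\end{exam}

The method also applies to matrices with no block structure.

\begin{thm}\label{t:tri}
Let $A$ be upper triangular, with integer diagonal entries $p_1,\dots,p_d$ of modulus at least $2$ and with entries $-s_{jl}$ for $j<l$. Let $\D$ be the box digit set, and suppose that
\begin{equation}\label{e:growth}
|p_j|>\prod_{l>j}(2|p_l|-1)\qquad(2\le j\le d-2).
\end{equation}
Define $\lambda_d=1$ and $\lambda_j=1+(|p_j|-1)^{-1}\sum_{l>j}|s_{jl}|\lambda_l$. Then $T$ is a tame ball for Lebesgue almost every $(s_{jl})$ satisfying
\begin{equation}\label{e:small}
\lambda_j<|p_j|+1\qquad(1\le j<d).
\end{equation}
For $d=3$, where \eqref{e:growth} is vacuous, $T$ is a tame ball whenever \eqref{e:small} holds and $s_{23}$ is irrational.
\end{thm}

By Theorem \ref{t:main}, ``almost every'' cannot be replaced by ``every'' when $d\ge4$.

We outline the proof that $T$ is a tame ball. As in \cite{Rn,DLN}, we view $T$ as a union of $n$-cubes lying over the points of a base in $\R^m$. The position of the cube jumps across a dense family of hyperplanes. For $m=1$ these hyperplanes are disjoint, and \cite{DLN} treats them by an explicit infinite composition of homeomorphisms. For $m\ge2$ they cross, and we argue differently. In polar coordinates on the cubes, $T$ becomes the region under a discontinuous function. The sign condition makes the vertical walls of this region locally flat. A locally flat wall can be tilted by an arbitrarily small homeomorphism without creating an overhang, and Baire's theorem lets us tilt all walls at once. What remains is the region under a continuous function.

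Baire category arguments in spaces of maps are standard in geometric topology (see \cite{D}). A related tameness criterion for spheres in $\R^3$, also phrased in terms of vertical lines, is due to Cannon and Loveland \cite{CL}. We use neither that criterion nor Theorems \ref{t:R3} and \ref{t:DLN}.

Section \ref{s:not} fixes notation, and Section \ref{s:key} contains the tilting argument. In Section \ref{s:prep} we state Theorem \ref{t:gen} and study the local structure of the tile. Theorems \ref{t:gen} and \ref{t:tri} are proved in Sections \ref{s:proof} and \ref{s:tri}. Section \ref{s:final} contains some comments.

\section{Notation and preliminaries}\label{s:not}

\subsection{Symbolic space}\label{s:sym}
For an integer $r$ with $|r|\ge2$, let $e=|r|-1$ and $\Sigma_r=\{0,\dots,e\}^{\mathbb N}$. Let $\tau$ be the shift, and put $\varphi_r(\omega)=\sum_\nu\omega_\nu r^{-\nu}$. We call $\omega$ an \emph{address} of $\varphi_r(\omega)$. We recall the elementary facts about these expansions.

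The image of $\varphi_r$ is a closed unit interval $I_r$. Its left and right end-points have unique addresses $\xi^-$ and $\xi^+$. With a bar denoting periodic repetition,
\[
(\xi^-,\xi^+)=(\overline0,\overline e)\ \text{ if }r>0,\qquad
(\xi^-,\xi^+)=(\overline{e0},\overline{0e})\ \text{ if }r<0 .
\]
A point with more than one address is called a \emph{double point}. It has exactly two addresses, $wk\xi^+$ and $w(k+1)\xi^-$, where $w$ is a finite word and $0\le k<e$. All such pairs occur.

Cylinders are mapped onto nondegenerate closed intervals with rational end-points. Small cylinders about the two addresses of a double point are mapped onto a left and a right neighborhood of it, so we may speak of its \emph{left} and \emph{right address}. A cylinder about the address of any other point is mapped onto a neighborhood of that point in $I_r$.

\subsection{Flat sets}
Let $F$ be a closed subset of a $\kappa$-manifold without boundary. We say that $F$ is \emph{flat at} $z$ if either $z\notin\partial F$, or some open neighborhood $V$ of $z$ has a homeomorphism onto $\R^\kappa$ taking $F\cap V$ onto a closed half-space. The set is \emph{flat} if it is flat at every point. Flatness is a local property. It is preserved by homeomorphisms of the ambient manifold and by taking products with a manifold. The region under the graph of a continuous function is flat.

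\subsection{Stacks}
Let $\Omega$ be a finite product of symbolic spaces. Let $\pi:\Omega\to\R^m$ be continuous and finite-to-one, and let $b:\Omega\to\R^n$ be continuous. With $Q=[-\frac12,\frac12]^n$, we call
\begin{equation}\label{e:stack}
X=\bigcup_{\omega\in\Omega}\bigl(b(\omega)+Q\bigr)\times\{\pi(\omega)\}
\end{equation}
a \emph{stack} with \emph{base} $B=\pi(\Omega)$. The sets $b(\omega)+Q$ with $\pi(\omega)=x$ are the \emph{cubes over} $x$. We shall often use the following consequence of compactness:
\begin{equation}\label{e:usc}
\text{each neighborhood of $\pi^{-1}(x)$ contains $\pi^{-1}(x')$ for all $x'$ near $x$.}
\end{equation}
A point $(y,x)\in\R^n\times B$ is \emph{generic} if $y$ is on the boundary of no cube over $x$.

\begin{lem}\label{l:section}
Let $(y,x)$ be generic, and let $E_\omega$ be sufficiently small cylinders about the points $\omega\in\pi^{-1}(x)$. Near $(y,x)$, the set $X$ coincides with $\R^n\times F$, where
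\[
F=\bigcup\bigl\{\pi(E_\omega):\ \pi(\omega)=x,\ y\in b(\omega)+Q\bigr\}.
\]
\end{lem}

\begin{proof}
Take the cylinders and a neighborhood $Y$ of $y$ so small that, for $\omega'\in E_\omega$, the cube $b(\omega')+Q$ contains $Y$ if $y\in b(\omega)+Q$ and misses $Y$ otherwise. Then apply \eqref{e:usc}.
\end{proof}

We call $F$ a \emph{local section} of $X$ at $(y,x)$.

Our tiles are stacks. To see this, let $A$ be as in \eqref{e:A}, but allow $R$ to be upper triangular with diagonal $r_1,\dots,r_m$. Let the digits be $(i+a(k),k)$, where $(i,k)\in\Z^n\times\Z^m$ runs over the box digit set and $a(k)\in\R^n$. For $\omega\in\Omega=\prod_l\Sigma_{r_l}$, let $\omega_\nu\in\Z^m$ be the vector of $\nu$th letters, and set
\begin{equation}\label{e:b}
\pi(\omega)=\sum_{\nu\ge1}R^{-\nu}\omega_\nu,\qquad
b(\omega)=\sum_{\nu\ge1}P^{-\nu}\bigl(a(\omega_\nu)+S\pi(\tau^{\nu-1}\omega)\bigr).
\end{equation}
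The equation $A(y,x)=(y',x')+(i+a(k),k)$ says that $Rx=x'+k$ and $Py=y'+i+a(k)+Sx$. Iterating it gives
\begin{equation}\label{e:code}
\sum_{\nu\ge1} A^{-\nu}\bigl(i_\nu+a(\omega_\nu),\omega_\nu\bigr)=\Bigl(b(\omega)+\sum_{\nu\ge1} P^{-\nu}i_\nu,\ \pi(\omega)\Bigr).
\end{equation}
This formula, applied to $R$ one row at a time, shows by induction that $\pi$ is finite-to-one. The sums $\sum P^{-\nu}i_\nu$ fill the unit cube $\prod_jI_{p_j}$. Hence $T$ is a translate of the stack \eqref{e:stack}, and we identify the two. For $m=1$ this description appears in \cite[Section 5]{DLN}.

\section{A key homeomorphism}\label{s:key}

\subsection{Tilting the walls of a pile}
Let $M$ be a manifold without boundary, of dimension $\kappa\ge1$, lying in a Euclidean space. A closed set $K\subset M\times[0,1]$ is a \emph{pile} if $(z,t)\in K$ implies $\{z\}\times[0,t]\subset K$. We call $t$ the \emph{height}, and write $\partial K$ for the boundary of $K$ relative to $M\times[0,1]$. A \emph{wall segment} is a set $\{z\}\times L\subset\partial K$, where $L\subset(0,1)$ is a nondegenerate closed interval.

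Let $J\subset(0,1)$ be an open interval, and let $V\subset M$ be an open set with a homeomorphism $z\mapsto(w,v)$ onto $\R^{\kappa-1}\times\R$. We call $V\times J$ a \emph{graph box} of the pile $K$ if
\[
K\cap(V\times J)=\{(w,v,t):\ v\le\psi(w,t)\}
\]
for a continuous function $\psi:\R^{\kappa-1}\times J\to\R$. Then $\psi$ is nonincreasing in $t$, and $\partial K$ is given in the box by $v=\psi(w,t)$.

A point $(w_0,v_0,t_0)\in\partial K$ that lies in a graph box lies in arbitrarily small ones. Indeed, restrict $v$ to a small open interval about $v_0$, restrict $w$ and $t$ so that $\psi$ takes values in that interval, and reparametrize.

A pile is \emph{regular} if each of its wall segments meets a graph box.

Fix a compact set $C\subset M$ and a compact neighborhood $N$ of $C$. Let $\cH$ be the group of homeomorphisms $H(z,t)=(h_t(z),t)$ of $M\times[0,1]$ such that $h_0$ is the identity and every $h_t$ is the identity outside $N$. It is a topological group under the complete metric
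\[
\sup|H-H'|+\sup|H^{-1}-H'^{-1}|.
\]
For a pile $K$ and a nondegenerate closed interval $L\subset(0,1)$, define the compact set
\[
Z(K,L)=\{z\in C:\ \{z\}\times L\subset\partial K\}.
\]

\begin{lem}[One tilt]\label{l:tilt}
Let $K$ be a regular pile with a graph box $V\times J$, where $V\subset N$. Let $C'\subset V$ be compact, and let $[\alpha,\beta]\subset J\cap L$ with $\alpha<\beta$. Arbitrarily close to the identity there is $\Theta\in\cH$, fixing $M\times[0,\alpha]$ pointwise, such that $\Theta(K)$ is a regular pile and
\[
Z(\Theta(K),L)\subset Z(K,L)\setminus C'.
\]
\end{lem}

\begin{proof}
Let $\chi(w,v)\ge0$ be a smooth compactly supported function of the coordinates of $V$ that is positive on $C'$. Put $\ell(t)=\min\{\max\{t-\alpha,0\},\beta-\alpha\}$. Define
\[
\theta_t(w,v)=\bigl(w,\ v-\eta\,\ell(t)\chi(w,v)\bigr)
\]
on $V$, and let $\theta_t$ be the identity elsewhere. For small $\eta>0$ the second coordinate is strictly increasing in $v$. So $\Theta(z,t)=(\theta_t(z),t)$ belongs to $\cH$, and it tends to the identity as $\eta\to0$.

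The set $\Theta(K)$ agrees with $K$ over $M\setminus V$. In $V\times J$ it is given by $v\le\psi'(w,t)$, where
\[
\psi'(w,t)=\psi(w,t)-\eta\,\ell(t)\chi\bigl(w,\psi(w,t)\bigr).
\]
The expression $v-\eta\ell(t)\chi(w,v)$ is increasing in $v$ and nonincreasing in $t$, so $\psi'$ is nonincreasing in $t$. Thus the horizontal sections of $\Theta(K)$ decrease for $t\in[\alpha,\beta]$. They also decrease on $[0,\alpha]$ and on $[\beta,1]$, where $\theta_t$ does not depend on $t$. Hence $\Theta(K)$ is a pile, and $V\times J$ is one of its graph boxes.

Any wall segment of $\Theta(K)$ has a subsegment $\{z\}\times L'$ with $L'$ contained in $(0,\alpha)$, $(\alpha,\beta)$ or $(\beta,1)$. If $L'\subset(\alpha,\beta)$ and $z\in V$, this subsegment lies in the graph box $V\times J$. In every other case, $\Theta^{-1}$ agrees near the subsegment with a map $h\times\mathrm{id}$, where $h$ is a homeomorphism of $M$. The preimage of the subsegment is then a wall segment of $K$. A small graph box about a suitable point of it is carried by $\Theta$ to a graph box of $\Theta(K)$. So $\Theta(K)$ is regular.

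Finally, let $z\in Z(\Theta(K),L)$. If $z=(w,v)\in V$, then $v=\psi'(w,\alpha)=\psi(w,\alpha)\ge\psi(w,\beta)$. Therefore
\[
v=\psi'(w,\beta)\le v-\eta(\beta-\alpha)\chi(w,v),
\]
which forces $\chi(z)=0$. So, whether or not $z\in V$, we have $z\notin C'$ and $\Theta$ fixes $\{z\}\times[0,1]$ pointwise. The latter gives $z\in Z(K,L)$.
\end{proof}

\begin{prop}\label{p:tilt}
Let $K$ be a regular pile. Arbitrarily close to the identity there is $H\in\cH$ such that $H(K)$ is a pile and, for some continuous $g:C\to[0,1]$,
\[
H(K)\cap\bigl(C\times(0,1]\bigr)=\{(z,t):\ z\in C,\ 0<t\le g(z)\}.
\]
\end{prop}

\begin{proof}
Let $\cG$ be the closure in $\cH$ of the set of those $H$ for which $H(K)$ is a regular pile. It is a complete metric space containing the identity.

For every $H\in\cG$ the set $H(K)$ is a pile. Indeed, let $H_i\to H$ with each $H_i(K)$ a pile, let $(z,t)=H(k)$ with $k\in K$, and let $t'\le t$. Writing $H_i(k)=(z_i,t)$, we have $H_i^{-1}(z_i,t')\in K$. In the limit, $H^{-1}(z,t')\in K$.

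Put $\cG_L=\{H\in\cG:Z(H(K),L)=\emptyset\}$. Its complement in $\cG$ is closed, because $C$ is compact, $\partial K$ is closed, and $z\in Z(H(K),L)$ means that $H^{-1}(\{z\}\times L)\subset\partial K$.

We show that $\cG_L$ is dense in $\cG$. Let $K'=H(K)$ be a regular pile. For each $z\in Z(K',L)$ there is a graph box $V\times J$ of $K'$ with $z\in V\subset N$ and $J\subset L$. By compactness, there are finitely many such boxes $V_i\times J_i$ and compact sets $C_i\subset V_i$ that cover $Z(K',L)$. Choose pairwise disjoint nondegenerate intervals $[\alpha_i,\beta_i]\subset J_i$, and number them so that $\alpha_1>\alpha_2>\cdots$.

Apply Lemma \ref{l:tilt} for $i=1,2,\dots$ in turn. This is possible because, for $i\ge2$, the first $i-1$ tilts fix $M\times[0,\alpha_{i-1}]$, so that $V_i\times(J_i\cap(0,\alpha_{i-1}))$ is still a graph box. The composition $\Theta$ of these tilts can be taken arbitrarily close to the identity, and $\Theta H\in\cG_L$. This proves density.

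By Baire's theorem, arbitrarily close to the identity there is an $H$ that lies in $\cG_L$ for all $L$ with rational end-points. The pile $H(K)$ has no wall segment over $C$. For $z\in C$ put
\[
g(z)=\max\bigl(\{0\}\cup\{t:(z,t)\in H(K)\}\bigr).
\]
Since $H(K)$ is closed, $g$ is upper semicontinuous. If $z_i\to z$ in $C$ and $g(z_i)\to t_0<g(z)$, then $(z,t)\in\partial H(K)$ for all $t\in(t_0,g(z))$, which is impossible. So $g$ is continuous.
\end{proof}

\begin{cor}\label{c:flat}
A regular pile is flat at every point $(z,t)$ with $0<t<1$.
\end{cor}

\begin{proof}
In Proposition \ref{p:tilt}, let $C$ be a neighborhood of $z$, and take $H$ so close to the identity that $h_t(z)$ is interior to $C$.
\end{proof}

\subsection{Straightening a stack}

\begin{prop}\label{p:stack}
Let $X$ be a stack with base $B$. Suppose that
\begin{enumerate}
\item[(i)] for each $x\in B$, the cubes over $x$ have a common interior point;
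\item[(ii)] for each generic point $(y,x)$, the local section at $(y,x)$ is flat at $x$.
\end{enumerate}
Then some homeomorphism of $\R^{n+m}$ maps $X$ onto $Q\times B$.
\end{prop}

\begin{proof}
By \eqref{e:usc}, a common interior point of the cubes over $x$ is also interior to all cubes over nearby points. Since cubes are convex, a partition of unity gives a continuous map $c:\R^m\to\R^n$ with $c(\pi(\omega))\in b(\omega)+Q^\circ$ for all $\omega$. By compactness there is $\delta>0$ such that, for all $x\in B$, every cube over $x$ contains the Euclidean ball $\{|y-c(x)|\le\delta\}$.

Let $M=\Sph^{n-1}\times\R^m$, where $\Sph^{n-1}$ is the unit sphere, and put
\[
\Phi(\zeta,x,t)=\bigl(c(x)+(\delta+t\sqrt n)\zeta,\ x\bigr).
\]
This is a homeomorphism of $M\times[0,\infty)$ onto the complement of the tube $\{|y-c(x)|<\delta\}$. The cubes are convex and have diameter $\sqrt n$, so $K=\Phi^{-1}(X)$ is a pile in $M\times[0,1]$. Its section at height $0$ is $C=\Sph^{n-1}\times B$.

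A wall segment of $K$ is mapped into a ray from some point $c(x)$. This ray meets the boundary of each of the finitely many cubes over $x$ only once. So the segment contains a point $(\zeta,x,t)$ whose image is generic. By Lemma \ref{l:section}, $K$ coincides near this point with $\Sph^{n-1}\times F\times\R$, where $F$ is the local section. Then $x\in\partial F$, and (ii) provides a graph box with $\psi=0$. Hence $K$ is regular.

Take $H$ and $g$ from Proposition \ref{p:tilt}. The pile $H(K)$ still has section $C$ at height $0$, so $H(K)=\{(z,t):z\in C,\ 0\le t\le g(z)\}$. Extend $H$ to heights $t\ge1$ by $h_t=h_1$, and extend $\Phi H\Phi^{-1}$ by the identity on the tube. We obtain a homeomorphism of $\R^{n+m}$ that maps $X$ onto
\[
\{(c(x)+t\zeta,x):\ x\in B,\ \zeta\in\Sph^{n-1},\ 0\le t\le\rho(\zeta,x)\},\qquad \rho=\delta+g\sqrt n .
\]
By Tietze's theorem, $\rho$ extends to a continuous function $M\to[\delta,\delta+\sqrt n]$. The homeomorphism
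\[
(c(x)+t\zeta,x)\longmapsto\Bigl(\frac{t\zeta}{2\|\zeta\|_\infty\,\rho(\zeta,x)},\ x\Bigr)\qquad(t\ge0)
\]
of $\R^{n+m}$ carries the last set onto $Q\times B$.
\end{proof}

\section{Preparation for the proof}\label{s:prep}

\subsection{Shifted digits}
In this section and the next, $A$ is as in \eqref{e:A}. Let $s_l$ be the $l$th column of $S$, and put $e_l=|r_l|-1$ and $\ep_l=\sign r_l$. Given arbitrary vectors $a_l(k)\in\R^n$ for $0\le k\le e_l$, let
\begin{equation}\label{e:digits}
\widetilde\D=\Bigl\{\Bigl(i+\sum_{l=1}^m a_l(k_l),\ k\Bigr):\ (i,k)\text{ in the box digit set}\Bigr\}.
\end{equation}
For $0\le k<e_l$ define
\begin{equation}\label{e:u}
\begin{aligned}
u_l(k)&=P^{-1}\bigl(a_l(k+1)-a_l(k)-\Delta_l\bigr),\\
\Delta_l&=(P-\ep_lI)^{-1}\bigl(s_l+\ep_l(a_l(e_l)-a_l(0))\bigr).
\end{aligned}
\end{equation}
A \emph{jump matrix} is an $n\times m$ matrix whose $l$th column is, for each $l$, one of the vectors $u_l(k)$ or $P^{-1}u_l(k)$ with $0\le k<e_l$. There are finitely many jump matrices. We write $\|U\|=\max_j\sum_l|u_{jl}|$.

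\begin{thm}\label{t:gen}
The set $T=T(A,\widetilde\D)$ is a self-affine tile with the following properties.
\begin{enumerate}
\item $T^\circ$ is connected if and only if all entries of all jump matrices have modulus less than $1$.
\item $T^\circ$ is contractible if and only if $\|U\|<1$ for every jump matrix $U$.
\item These three statements are equivalent:
\begin{enumerate}
\item $T$ is a ball;
\item $T$ is a tame ball;
\item every jump matrix $U$ satisfies $\|U\|<1$ and has no negative cycle.
\end{enumerate}
\end{enumerate}
\end{thm}

Theorem \ref{t:main} is the case $a_l\equiv0$. The $j$th entry of $u_l(k)$ is then $-\mu_{jl}\sign s_{jl}$, so the matrix with columns $u_l(k)$ has the same positive and negative cycles as $S$. Multiplying a column of a cycle by $P^{-1}$ divides its weight by $p_jp_{j'}$, where $j,j'$ are the two rows adjacent to that column in the cycle. This yields condition (c) of Theorem \ref{t:main}.

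Taking $(n,m)=(1,2)$ and permuting the coordinates, we get the following.

\begin{cor}\label{c:conj}
Let $A$ and $\D$ be as in Conjecture \ref{c:DLN}, and put $\ep=\sign p$, $\ep'=\sign q$. If
\[
\Bigl|\frac{\ep(a_{|p|-1}-a_0)+t}{r(r-\ep)}+\frac{a_i-a_{i+1}}r\Bigr|
+\Bigl|\frac{\ep'(b_{|q|-1}-b_0)+s}{r(r-\ep')}+\frac{b_j-b_{j+1}}r\Bigr|<1
\]
for all $0\le i<|p|-1$ and $0\le j<|q|-1$, then $T$ is a tame ball. Otherwise $T$ is not a ball.
\end{cor}

\subsection{The cubes over a point}
The tile $T(A,\widetilde\D)$ is a stack whose base is the cube $B=\prod_lI_{r_l}$. The function $b$ in \eqref{e:b} is a sum of functions $b_l:\Sigma_{r_l}\to\R^n$, one for each coordinate, and
\begin{equation}\label{e:rec}
Pb_l(\omega)=a_l(\omega_1)+\varphi_{r_l}(\omega)s_l+b_l(\tau\omega).
\end{equation}
The next computation extends the one for $m=1$ in \cite[Section 5]{DLN}.

\begin{lem}\label{l:jump}
For a word $w$ of length $\nu\ge0$ and $0\le k<e_l$,
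\[
b_l(w(k+1)\xi^-)-b_l(wk\xi^+)=P^{-\nu}u_l(k).
\]
\end{lem}

\begin{proof}
Let $\Delta=b_l(\xi^+)-b_l(\xi^-)$. The shift fixes $\xi^\pm$ if $r_l>0$ and interchanges them if $r_l<0$. So \eqref{e:rec} gives $P\Delta=\ep_l(a_l(e_l)-a_l(0))+s_l+\ep_l\Delta$, that is, $\Delta=\Delta_l$. When we subtract \eqref{e:rec} for two addresses of the same point, the terms containing $s_l$ cancel. This proves the case $\nu=0$, and shows that each letter of $w$ contributes a factor $P^{-1}$.
\end{proof}

For $x\in B$ we define an $n\times m$ matrix $U(x)$. If $x_l$ is a double point, its $l$th column is the value of $b_l$ at the right address of $x_l$ minus the value at the left address. The other columns are zero. For a suitable $y_x\in\R^n$, the cubes over $x$ are
\begin{equation}\label{e:cubes}
Q_\sigma=y_x+\tfrac12U(x)\sigma+Q,\qquad\sigma\in\{-1,1\}^m .
\end{equation}
Here $\sigma_l=1$ selects the right address of a double coordinate and $\sigma_l=-1$ the left one. The $j$th coordinates of the centers span an interval of length $\sum_l|U(x)_{jl}|$. Hence these cubes have a common interior point if and only if $\|U(x)\|<1$.

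Changing the sign of a row or a column does not affect the weight of any cycle. Multiplying a column by $P^{-2}$ preserves the signs of its entries and does not increase their moduli. Lemma \ref{l:jump} therefore has two consequences.
\begin{enumerate}
\item[(J1)] Every $U(x)$ arises from a jump matrix by multiplying each column by $0$ or by some $\pm P^{-2\nu}$, $\nu\ge0$. So each of the conditions on jump matrices in Theorem \ref{t:gen} passes to all $U(x)$.
\item[(J2)] Given a jump matrix $U$ and a set $\Lambda$ of columns, there is $x\in B^\circ$ whose double coordinates are exactly those in $\Lambda$, and such that these columns of $U(x)$ and $U$ agree up to sign.
\end{enumerate}

\subsection{Unions of orthants}
For $W\subset\{-1,1\}^m$, let
\[
O(W)=\bigcup_{\sigma\in W}\{x\in\R^m:\ \sigma_lx_l\ge0\text{ for all }l\}.
\]
Let $(y,x)$ be generic. Let $W(y,x)$ be the set of $\sigma$ such that $y\in Q_\sigma$, and such that $\sigma_l=1$ (respectively $-1$) whenever $x_l$ is the left (respectively right) end-point of $I_{r_l}$. By Section \ref{s:sym},
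\begin{equation}\label{e:local}
\text{the local section at $(y,x)$ coincides near $x$ with $x+O(W(y,x))$.}
\end{equation}
The following lemma explains the role of the cycles. Inequalities between vectors are understood coordinatewise.

\begin{lem}\label{l:orth}
Let $U$ be a real matrix with $m$ columns and no negative cycle, let $h$ be a vector, and let $W=\{\sigma\in\{-1,1\}^m:U\sigma\ge h\}$. Then $O(W)$ is empty, or equal to $\R^m$, or the image of a closed half-space under a homeomorphism of $\R^m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Suppose that $W$ is nonempty and proper. After reflecting some coordinates we may assume that $(1,\dots,1)\in W$. The inequality given by a row with no positive entry then holds for every $\sigma$, so we delete such rows.

We claim that some column now has no negative entry. Draw an arrow from row $j$ to column $l$ if $u_{jl}>0$, and from column $l$ to row $j$ if $u_{jl}<0$. If the claim fails, an arrow leaves every row and every column, so there is a simple directed circuit. It passes through $q\ge2$ rows and $q$ columns, and uses $q$ positive and $q$ negative entries. Its weight has sign $(-1)^{q-1}(-1)^q=-1$, contrary to the hypothesis.

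Say the last column is nonnegative. Put $W_\pm=\{\sigma':(\sigma',\pm1)\in W\}$ and $F_\pm=O(W_\pm)\subset\R^{m-1}$. Then $F_-\subset F_+$, $F_+\ne\emptyset$ and $F_-\ne\R^{m-1}$. The section of $O(W)$ at last coordinate $t$ is $F_+$ for $t\ge0$ and $F_-$ for $t<0$.

The induction hypothesis applies to $W_\pm$. It gives continuous flows $\theta^\pm_t$ and continuous functions $f_\pm$ on $\R^{m-1}$ such that
\[
\theta_t^+(F_+)=\{f_+\le t\}\quad(t\ge0),\qquad \theta_t^-(F_-)=\{f_-\le t\}\quad(t<0),
\]
and $\{f_-<0\}\subset F_-$. Indeed, if $F_\pm$ is the image of a half-space, we transport the normal translations and the normal coordinate of that half-space. If $F_+=\R^{m-1}$ or $F_-=\emptyset$, we take the trivial flow and the zero function for that sign.

Since $f_-<0$ implies $f_+\le0$, at most one summand of
\[
f=\max\{f_+,0\}+\min\{f_-,0\}
\]
is nonzero at any point. Consider the homeomorphism of $\R^m$ that sends $(z,t)$ to $(\theta_t^+(z),t)$ for $t\ge0$ and to $(\theta_t^-(z),t)$ for $t\le0$. It maps $O(W)$ onto $\{(z,t):f(z)\le t\}$. The shear $(z,t)\mapsto(z,t-f(z))$ takes this set to a half-space.
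\end{proof}

\section{Proof of Theorem \ref{t:gen}}\label{s:proof}

We first determine the homotopy type of the interior. Let
\[
G=\{x\in B^\circ:\ \|U(x)\|<1\}.
\]
This set contains every point of $B^\circ$ with no double coordinate, so it is dense in $B$.

\begin{lem}\label{l:int}
The interior $T^\circ$ is homotopy equivalent to $G$. In particular it is nonempty, and $T$ is a self-affine tile.
\end{lem}

\begin{proof}
We claim that $(y,x)\in T^\circ$ if and only if $x\in B^\circ$ and $y$ is interior to every cube over $x$. Sufficiency follows from \eqref{e:usc}. Conversely, let $Y\times V\subset T$ be an open neighborhood of $(y,x)$, so that $x\in B^\circ$, and let $\pi(\omega)=x$. Since there are only countably many double points, $\omega$ is the limit of a sequence $\omega^i$ such that each $\pi(\omega^i)$ has only one address. Then $Y\subset b(\omega^i)+Q$ for large $i$, and hence $Y\subset b(\omega)+Q$.

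Thus the open set $T^\circ$ projects onto $G$ with convex fibers. A partition of unity gives a continuous section over $G$. Linear interpolation in the fibers is a deformation retraction of $T^\circ$ onto the image of this section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
(1) Suppose that all entries of all jump matrices have modulus less than $1$. By (J1), $G$ contains the set $G_1$ of points of $B^\circ$ with at most one double coordinate. The set $G_1$ is path connected: first move the double coordinate, if there is one, to a value that is not double, and then change the coordinates one at a time. As $G_1$ is dense, $G$ is connected.

If some entry has modulus at least $1$, then by (J2) the dense set $G$ misses a hyperplane $\{x_l=\text{const}\}$ that cuts $B^\circ$. So $G$ is disconnected. Now apply Lemma \ref{l:int}.

\smallskip
(2) If all jump matrices have norm less than $1$, then $G=B^\circ$, which is contractible. Otherwise $B^\circ\setminus G\neq\emptyset$ by (J2). Choose $x$ in this set with as few double coordinates as possible. Let $\Lambda\neq\emptyset$ be the set of their indices. The affine subspace
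\[
E=\{x':x'_l=x_l\text{ for all }l\in\Lambda\}
\]
misses $G$.

Let $x'\ne x$ be close to $x$, with $x'_l=x_l$ for $l\notin\Lambda$. Write $U(x')=U'+U''$, where $U'$ retains the columns with $x'_l=x_l$ and $U''$ retains the others. There are finitely many possibilities for $U'$, and each has norm less than $1$ by the minimality of $\Lambda$. By Lemma \ref{l:jump}, only finitely many double points have a jump exceeding a given positive size. So $U''\to0$ as $x'\to x$.

It follows that $G$ contains a small sphere of dimension $\#\Lambda-1$, centered at $x$ and orthogonal to $E$. This sphere is a retract of $\R^m\setminus E$, and hence of $G$. Therefore $G$ is not contractible, and neither is $T^\circ$.

\smallskip
(3) The implication (b)$\Rightarrow$(a) is trivial.

\smallskip
(c)$\Rightarrow$(b). By (J1), every $U(x)$ has norm less than $1$ and no negative cycle. In particular, hypothesis (i) of Proposition \ref{p:stack} holds.

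Let $(y,x)$ be generic, and put $U=U(x)$ and $z=2(y-y_x)$. By \eqref{e:cubes}, $y\in Q_\sigma$ means that
\begin{equation}\label{e:in}
|z_j-(U\sigma)_j|\le1\qquad(1\le j\le n).
\end{equation}
Since $|(U\sigma)_j|<1$, half of each of these conditions holds automatically. The $j$th condition reduces to
\[
(U\sigma)_j\ge|z_j|-1\ \text{ if }z_j\ge0,\qquad -(U\sigma)_j\ge|z_j|-1\ \text{ if }z_j<0 .
\]
The end-point conditions in the definition of $W(y,x)$ have the form $\pm\sigma_l\ge1$. So $W(y,x)=\{\sigma:U'\sigma\ge h\}$ for some $h$, where $U'$ arises from $U$ by changing the signs of some rows and appending rows with a single nonzero entry. Neither operation creates a negative cycle.

By Lemma \ref{l:orth} and \eqref{e:local}, hypothesis (ii) of Proposition \ref{p:stack} holds as well. A homeomorphism of $\R^d$ therefore maps $T$ onto the cube $Q\times B$.

\smallskip
(a)$\Rightarrow$(c). By invariance of domain, a homeomorphism of $T$ onto the closed unit ball maps $T^\circ$ onto the open ball. So (2) shows that all jump matrices have norm less than $1$. It also follows that
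\begin{equation}\label{e:lc}
\begin{gathered}
\text{every point of $T$ has arbitrarily small neighborhoods}\\
\text{whose intersection with $T^\circ$ is connected.}
\end{gathered}
\end{equation}

Suppose that some jump matrix has a negative cycle. Take a shortest one, with $q$ rows and weight $\gamma<0$. The $q\times q$ submatrix that it spans has no nonzero entry $u$ outside the cycle. Such an entry would divide the cycle into two shorter cycles whose weights have product $\gamma u^2$, and one of them would be negative.

By (J2), choose $x\in B^\circ$ whose double coordinates are the columns of this cycle, and put $U=U(x)$. Renumber so that, for $1\le i\le q$, the nonzero entries in row $i$ are $u_{ii}$ and $u_{i,i+1}$, with indices modulo $q$. The cycle is negative, so $\prod_i(-u_{ii}u_{i,i+1})>0$. We can therefore change the signs of columns, and then of rows, to arrange that
\[
u_{ii}=\alpha_i>0,\qquad u_{i,i+1}=-\beta_i<0\qquad(1\le i\le q).
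\]
These changes amount to reflecting coordinates in \eqref{e:cubes} and \eqref{e:local}. Note that $\alpha_i+\beta_i<1$.

Choose $0<\eta<2\min_i\min\{\alpha_i,\beta_i\}$, and define $y=y_x+z/2$ by
\[
z_i=1+\eta-\alpha_i-\beta_i\quad(i\le q),\qquad z_j=0\quad(j>q).
\]
For $j>q$, condition \eqref{e:in} holds strictly for all $\sigma$. For $i\le q$,
\[
z_i-(U\sigma)_i=1+\eta-\alpha_i(1+\sigma_i)-\beta_i(1-\sigma_{i+1}).
\]
This equals $1+\eta$ if $\sigma_i<\sigma_{i+1}$, and lies in $(-1,1)$ otherwise. Hence $(y,x)$ is generic, and
\[
W(y,x)=\{\sigma:\sigma_1\ge\sigma_2\ge\dots\ge\sigma_q\ge\sigma_1\}=\{\sigma:\sigma_1=\dots=\sigma_q\}.
\]
By Lemma \ref{l:section} and \eqref{e:local}, the set $T-(y,x)$ coincides near the origin with
\[
\R^n\times\bigl([0,\infty)^q\cup(-\infty,0]^q\bigr)\times\R^{m-q}.
\]
Since $q\ge2$, the interior of this set has two components, and the origin is in the closure of both. This contradicts \eqref{e:lc}.
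\end{proof}

\section{Proof of Theorem \ref{t:tri}}\label{s:tri}

Let $A$ be as in Theorem \ref{t:tri}. Let $A_j$ be its submatrix with rows and columns $j,\dots,d$, and let $T_j$ be the set generated by $A_j$ and its box digit set. Let $\Omega_j=\prod_{l\ge j}\Sigma_{p_l}$, and let $\pi_j:\Omega_j\to T_j$ be the coding map. In this section $s_j$ denotes the row vector $(s_{jl})_{l>j}$. By \eqref{e:b} and \eqref{e:code}, for $\xi\in\Sigma_{p_j}$ and $\omega\in\Omega_{j+1}$,
\begin{equation}\label{e:tower}
\begin{aligned}
\pi_j(\xi,\omega)&=\bigl(\varphi_{p_j}(\xi)+b_j(\omega),\ \pi_{j+1}(\omega)\bigr),\\
b_j(\omega)&=\sum_{\nu\ge1}p_j^{-\nu}s_j\pi_{j+1}(\tau^{\nu-1}\omega).
\end{aligned}
\end{equation}
So $T_j$ is a stack with $n=1$ and base $T_{j+1}$.

We call row $j$ \emph{nonresonant} if $b_j(\omega)-b_j(\omega')$ is irrational whenever $\omega\ne\omega'$ and $\pi_{j+1}(\omega)=\pi_{j+1}(\omega')$. The subdivisions of neighboring fibers then never line up, as in Lebesgue's brick covering.

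\begin{lem}\label{l:brick}
If rows $j,\dots,d-1$ are nonresonant, then $\pi_j(E)$ is flat for every clopen set $E\subset\Omega_j$.
\end{lem}

\begin{proof}
For $j=d$ the set is a finite union of nondegenerate closed intervals. Let $j<d$, assume the result for $j+1$, and write $\pi=\pi_{j+1}$, $b=b_j$. By \eqref{e:tower},
\[
X:=\pi_j(E)=\bigcup_{\omega\in\Omega_{j+1}}\bigl(b(\omega)+Y(\omega)\bigr)\times\{\pi(\omega)\},
\]
where $Y(\omega)=\varphi_{p_j}(\{\xi:(\xi,\omega)\in E\})$. The set $Y(\omega)$ is locally constant in $\omega$. It is a finite, possibly empty, union of nondegenerate closed intervals with rational end-points.

Call $\omega\in\pi^{-1}(x)$ \emph{critical} at $(y,x)$ if $y-b(\omega)\in\partial Y(\omega)$. If no address is critical, the proof of Lemma \ref{l:section} shows that $X$ coincides near $(y,x)$ with $\R\times\pi(E')$ for some clopen $E'$. The set $\pi(E')$ is flat by induction, so $X$ is flat at $(y,x)$.

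Otherwise exactly one address $\omega^0$ is critical, by nonresonance. After reflecting the first coordinate if necessary, we may suppose that $y$ is the right end-point of a component of $b(\omega^0)+Y(\omega^0)$. By \eqref{e:usc}, there are $\eta>0$ and an open ball $M$ about $x$ with the following property: for every $\omega\in\pi^{-1}(M)$, the set
\[
\bigl(b(\omega)+Y(\omega)\bigr)\cap[y-\eta,y+\eta]
\]
is empty or is an interval containing $y-\eta$. Consequently
\[
K=\{(x',t)\in M\times[0,1]:\ (y+(2t-1)\eta,\,x')\in X\}
\]
is a pile. All but finitely many points of a wall segment of $K$ have no critical address. By the preceding paragraph, such points lie in graph boxes with $\psi=0$. So $K$ is regular, and Corollary \ref{c:flat} shows that $X$ is flat at $(y,x)$.
\end{proof}

\begin{lem}\label{l:ae}
Row $d-1$ is nonresonant if $s_{d-1,d}$ is irrational. Under \eqref{e:growth}, rows $2,\dots,d-1$ are all nonresonant for almost every $(s_{jl})$.
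\end{lem}

\begin{proof}
For row $d-1$, Lemma \ref{l:jump} shows that the differences in question are nonzero rational multiples of $s_{d-1,d}$.

Now let $2\le j\le d-2$. Put $p=p_j$, $R=A_{j+1}$ and $N=\prod_{l>j}(2|p_l|-1)$, so that $N<|p|$ and $R-pI$ is invertible. Let $\omega\neq\omega'$ have the same image under $\pi_{j+1}$, and set
\[
z_\nu=\pi_{j+1}(\tau^\nu\omega)-\pi_{j+1}(\tau^\nu\omega'),\qquad
\gamma=\sum_{\nu\ge1}p^{-\nu}(\omega_\nu-\omega'_\nu).
\]
We have $z_0=0$ and $Rz_{\nu-1}=z_\nu+\omega_\nu-\omega'_\nu$. Multiplying by $p^{-\nu}$ and summing gives $(R-pI)\sum_{\nu\ge1}p^{-\nu}z_{\nu-1}=\gamma$. Hence
\[
b_j(\omega)-b_j(\omega')=v\gamma,\qquad\text{where }v=s_j(R-pI)^{-1}.
\]
The entries of $\omega_\nu-\omega'_\nu$ are integers of modulus less than $|p|-1$. In a coordinate where $\omega$ and $\omega'$ differ, the first nonzero term of the series for $\gamma$ therefore exceeds the tail in modulus. So $\gamma\ne0$.

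Let $\Gamma$ be the compact set of all sums $\sum_\nu p^{-\nu}(\omega_\nu-\omega'_\nu)$ with $\omega,\omega'\in\Omega_{j+1}$. It does not depend on the $s_{jl}$, and for each $\nu$ it is covered by $N^\nu$ sets of diameter $O(|p|^{-\nu})$. For rational $c$ and an integer $k\ge1$, consider the compact set
\[
\{v:\ |v|\le k,\ v\gamma=c\text{ for some }\gamma\in\Gamma\text{ with }|\gamma|\ge1/k\}.
\]
It is covered by $N^\nu$ slabs of width $O(|p|^{-\nu})$, with constants independent of $\nu$. Since $N<|p|$, it has measure zero.

Thus row $j$ is nonresonant unless $v$ lies in a fixed $\sigma$-compact null set. For fixed $R$ the map $s_j\mapsto v$ is a linear isomorphism, and Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tri}]
By Lemma \ref{l:ae}, it is enough to treat the case in which \eqref{e:small} holds and rows $2,\dots,d-1$ are nonresonant.

Downward induction in \eqref{e:tower} shows that the coordinate with index $l$ varies by at most $\lambda_l$ on each $T_j$ with $j\le l$. If $\pi_{j+1}(\omega)=\pi_{j+1}(\omega')$, then the terms with $\nu=1$ cancel in $b_j(\omega)-b_j(\omega')$. So
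\[
|b_j(\omega)-b_j(\omega')|\le\sum_{\nu\ge2}|p_j|^{-\nu}\sum_{l>j}|s_{jl}|\lambda_l=\frac{\lambda_j-1}{|p_j|}<1 .
\]
Hence, for $1\le j<d$, the stack $T_j$ satisfies hypothesis (i) of Proposition \ref{p:stack}. Its local sections have the form $\pi_{j+1}(E)$ with $E$ clopen, so (ii) holds by Lemma \ref{l:brick}. Thus a homeomorphism of $\R^{d-j+1}$ maps $T_j$ onto $[-\frac12,\frac12]\times T_{j+1}$. Since $T_d$ is an interval, $T=T_1$ is a tame ball.
\end{proof}

\section{Final comments}\label{s:final}

The introduction of \cite{DLN} describes the example of \cite{KLT} as having $A=3I$, digits in $\{-1,0,1\}^d$, and a shift $t(1-\sum_{j<d}i_j^2)$ of the last coordinate, with $|t|<3$. Up to translation this digit set is of the form \eqref{e:digits}, with $n=1$ and $u_l(k)=\pm t/3$. By Theorem \ref{t:gen} it gives a ball only for $|t|<3/(d-1)$. For instance, if $d=3$ and $t=2$, the four fibers over a corner of the central base square are, up to a common translation, $[-\frac23,\frac13]$, $[0,1]$, $[\frac23,\frac53]$, $[0,1]$ in cyclic order. The section at height $\frac12$ is then locally two opposite quadrants. We have not compared this description of the digit set with \cite{KLT}.

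Proposition \ref{p:stack} does not require the shifts to be additive. For an arbitrary function $a(k)$ in \eqref{e:b}, it reduces the construction of a homeomorphism to conditions on the finitely many cubes over each point. We have obtained a necessary and sufficient condition only for the digit sets \eqref{e:digits}.

Theorem \ref{t:tri} gives only a sufficient condition. The growth assumption \eqref{e:growth} enters solely through Lemma \ref{l:ae}, and we do not know whether it can be dropped for $d\ge4$.

\end{document}
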